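# The Minimax Regret of Online Learning with Delayed Feedback and Local Permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by systems that answer requests faster than they observe outcomes, we study adversarial online learning with a feedback delay of $\tau$ rounds, where the learner may serve each of $T$ requests up to $M$ positions out of turn. Shamir and Szlak (2017) showed that a window of order $\tau^2$ gives the regret $O(\tau+\sqrt T)$ of the stochastic case. They conjectured that no window of order $\tau$ improves significantly on the adversarial rate $\sqrt{\tau T}$. We disprove this conjecture, and we determine the dimension-free minimax regret for convex losses up to universal constants, for all $T$, $\tau$ and $M$. For $M=k\tau$ it is of order $\tau+\tau^{1/(2^{k+2}-2)}\sqrt T$, so the stochastic rate is reached at a window of $\tau(\log_2\log_2\tau-O(1))$. For experts and multi-armed bandits the transition comes earlier: over long horizons, reordering reduces the effective delay to $\max\{\tau-2M,1\}$, and no further.

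## 1. Introduction

A recommender or an ad server handles many requests before the outcome of the first one is known. If requests are independent, this latency adds only a start-up term to the regret. If they come in adversarial bursts, the system can repeat one mistake throughout a burst, and the latency multiplies the regret. However, such systems buffer their input and need not answer in the exact order of arrival. It is therefore natural (a) to ask how much of the cost of latency a buffer can remove, and (b) to find the service order that removes the most.

**Context.** We work in the local permutation model of Shamir and Szlak [21]. An adversary fixes $T$ losses, the learner moves each of them by at most $M$ positions, and feedback arrives after $\tau$ rounds. For convex Lipschitz losses, [21] proves an upper bound $O(\sqrt T(1+\tau/\sqrt M))$ for $M\ge\tau$ and a lower bound $\Omega(\sqrt{\tau T})$ for $M\le\tau/3$. To our knowledge, neither bound has been improved.

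The same paper conjectures that $\sqrt{\tau T}$ cannot be significantly improved for any $M=O(\tau)$ [21, §4]. It also leaves three questions open [21, §6]: *What is the smallest window that helps? Is the upper bound tight? What happens under bandit feedback?*

**Our contributions.** Our first contribution is a policy that we call *sampled cascade with out-of-turn service* (SCOUT). It serves requests from a priority queue whose keys are randomly shifted time stamps. A sparse sample of the stream goes first, its feedback informs a denser sample, and so on. We prove a matching lower bound for every window. Thus, in high dimension, reordering starts to help at $M=(1-o(1))\tau$. At $M=\tau$, the factor $\tau^{1/2}$ has already dropped to $\tau^{1/6}$, and the stochastic rate needs a window of order $\tau\log\log\tau$ rather than $\tau^2$.

Our second contribution concerns $K$ actions. We randomly swap requests that are $M$ positions apart and let the postponed ones over-react to recent feedback. With $\omega=\max\{\tau-2M,1\}$, the minimax regret over long horizons is of order $\sqrt{\omega T\log K}$ for experts and $\sqrt{KT}+\sqrt{\omega T\log K}$ for bandits.

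**Related work.** Without reordering, the rate $\sqrt{\tau T}$ goes back to Weinberger and Ordentlich [22], whose interleaved learners and block adversary we reuse. See [14, 18, 19] for variable delays, [6, 23] for bandits, and [11, 16] for more general information structures. Stochastic losses with delays are treated in [1], and uniformly shuffled losses in [3].

Several of our ingredients have precedents.

- Using a random part of a block to inform the rest is the idea of [21], where it is applied once per block. Learning from a sparse sample is label-efficient prediction [8].
- A time-stamped priority queue that releases one element per round is the pooling device of Héliou, Mertikopoulos and Zhou [12]; see also [14]. They queue feedback, whereas we queue requests.
- Doubly exponential sample sizes are standard in batched stochastic bandits [5, 10, 17].
- Offsetting stale rounds with well-informed ones appears in distributed prediction [15], and extrapolation against delays appears in optimistic learning [9].
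- Our bandit regularizer is that of Zimmert and Seldin [23], with a log-barrier added for stability as in [4, 13].

## 2. The model

### 2.1. The general framework

Fix integers $1\le\tau\le T$ and $0\le M\le T$, and write $[T]=\{1,\dots,T\}$. Before play, an adversary assigns a loss $h_i\colon\mathcal X\to\mathbb R$ to each *item* $i\in[T]$. Round $t\in[T]$ then proceeds as follows:

- The learner holds the feedback from rounds $1,\dots,t-\tau$.
- It *serves* a new item $i_t$ with $|i_t-t|\le M$, without seeing its loss.
- It plays $x_t\in\mathcal X$ and pays $h_{i_t}(x_t)$.

Every item must be served. The case $\tau=1$ is the undelayed game, so our $\tau$ differs by one from that of [21].

As in [21], our algorithms draw the whole permutation before play. Our lower bounds hold even if $i_t$ depends on the feedback received. Since feedback can be stored, the upper bounds also cover variable delays of at most $\tau$.

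### 2.2. Losses and feedback

We consider three settings.

- **Convex.** $\mathcal X$ is the Euclidean unit ball of $\mathbb R^d$, and each $h_i$ is convex and $1$-Lipschitz. The feedback is the whole function, as in [21].
- **Experts.** $\mathcal X$ is the simplex over $K\ge2$ actions, and $h_i(p)=\langle p,\ell_i\rangle$ with $\ell_i\in[0,1]^K$. The feedback is $\ell_i$.
- **Bandits.** The losses are as for experts, but the learner draws an action $A$ from $p$ and observes only $\ell_i(A)$.

### 2.3. Regret

The learner's regret is
$$\operatorname{Reg}=\mathbb E\sum_{t=1}^T h_{i_t}(x_t)-\min_{u\in\mathcal X}\sum_{i=1}^T h_i(u).$$
We write $\mathcal R_{\rm cvx}$, $\mathcal R_{\rm exp}$ and $\mathcal R_{\rm ban}$ for its minimax value in the three settings. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide only universal constants, and $\log$ is in base $2$.

## 3. The algorithms

We first describe SCOUT. It uses a base learner for the undelayed game whose regret over $n$ rounds is at most $\rho(n)$, where $\rho\ge0$ is nondecreasing. In the convex setting, online gradient descent [24] gives $\rho(n)=2\sqrt n$.

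The parameters are a number of levels $L$ and group sizes $g_0,\dots,g_L$. Setting $\Delta=\tau+4L$, we require that $g_0\ge\Delta$, that $g_j$ divides $g_{j-1}$, and that $g_L=1$.

### 3.1. Sampling

The $m$-th *$j$-group* is the integer interval $((m-1)g_j,\,mg_j]$. Let $I$ be a finite interval that is a union of $0$-groups and contains $[1-L\Delta,\,T+L\Delta]$. The items of $I\setminus[T]$ are dummies with zero loss.

Each item is the *representative* of its own $L$-group. For $j=L-1,\dots,0$, each $j$-group picks one of its $(j+1)$-subgroups uniformly at random and inherits that subgroup's representative. All these draws are independent.

The *level* $\operatorname{lev}(i)$ is the least $j\ge1$ such that $i$ represents its $j$-group. An item has level $j$ with probability $\delta_j$, where
$$\delta_1=1/g_1,\qquad \delta_j=1/g_j-1/g_{j-1}\quad(2\le j\le L).$$

### 3.2. Queueing

Item $i$ receives the key
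$$\kappa(i)=i+(\operatorname{lev}(i)-1)\Delta .$$
Items leave the queue one at a time in increasing order of key, with ties broken by index. Labelling the departures by the elements of $I$ in increasing order gives a permutation $\pi$ of $I$.

An item $i\in[T]$ with $\pi(i)\in[T]$ is served in round $\pi(i)$. Items of $[T]$ with $\pi(i)\le0$ take over the rounds that $\pi$ assigns to dummies of index $\le0$. Items of $[T]$ with $\pi(i)>T$ take over those assigned to dummies of index $>T$.

### 3.3. Learning along the cascade

For each $j\in[L]$, consider the losses of the representatives of the $(j-1)$-groups numbered $m=1,\dots,\lceil T/g_{j-1}\rceil$. We run one copy of the base learner on the odd $m$ and another on the even $m$. Let $y_{j,m}$ be the action proposed at step $m$. It uses only the losses of representatives of groups numbered at most $m-2$.

> **Algorithm 1 (SCOUT).**
> 1. Draw the representatives and order the items as in §3.2.
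> 2. To serve an item of level $j$ that lies in the $m$-th $(j-1)$-group, play $y_{j,m}$.
> 3. If a loss needed to compute $y_{j,m}$ has not arrived, play any action instead.

### 3.4. Finite action sets

Here we assume $1\le M\le(\tau-1)/2$, so that $\omega=\tau-2M$. Other windows are handled in Appendix D.

Draw independent fair bits $z_1,\dots,z_T$, and swap items $i$ and $i+M$ whenever $(z_i,z_{i+M})=(1,0)$. These swaps are disjoint. The indicators that $i$ is served *late* and that $s$ is served *early* are
$$\alpha_i=z_i(1-z_{i+M}),\qquad \beta_s=z_{s-M}(1-z_s).$$
Each has mean $1/4$.

Put $H=2\tau$, and call item $i$ *interior* if $2H<i\le T-M$. Both policies below track an undelayed sequence of distributions $q_i$, with $q_i=q_1$ for $i\le1$. On non-interior items they play $p_i=q_{i-H}$.

**Experts.** Let $q(Y)$ be the distribution proportional to $e^{-\eta Y}$, and let $q_i=q(\sum_{s<i}\ell_s)$. On an interior item, play
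$$p_i=q_{i-H}+4\alpha_i\big(q(\hat Y_i)-q_{i-H}\big),\qquad \hat Y_i=\sum_{s\le i-\tau}\ell_s+4\sum_{i-\tau<s\le i-\omega}\beta_s\ell_s. \tag{1}$$

**Bandits.** Let $q(Y)$ minimize $\langle Y,q\rangle+\sum_a f(q_a)$ over the simplex, where
$$f(x)=\eta^{-1}x\ln x-4\sqrt{Tx}-\lambda\ln x,\qquad\lambda=1024H.$$
With $w_a=1/f''(q_a)$, define
$$J(q)=\operatorname{diag}(w)-\frac{ww^\top}{\sum_aw_a}.$$
Let $A_s\sim p_s$ be the action drawn for item $s$. Set $\hat\ell_s=\ell_s(A_s)e_{A_s}/p_s(A_s)$ and $q_i=q(\sum_{s<i}\hat\ell_s)$. On an interior item, play
$$p_i=q_{i-H}-16\,\alpha_i\,J(q_{i-2H})\sum_{s=i-H}^{i-\omega}\beta_s\hat\ell_s. \tag{2}$$

## 4. Analysis and guarantees

### 4.1. Statement and discussion of main results

Write $M=B\tau-r$ with $B=\lfloor M/\tau\rfloor+1$ and $1\le r\le\tau$, and set
$$\Phi=\Phi(B,r)=\max\Big\{\tau^{1/(2^{B+1}-1)},\ \tau^{-1}r^{2^B/(2^B-1)}\Big\}. \tag{3}$$

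**Theorem 1.** *In every dimension, $\mathcal R_{\rm cvx}\lesssim\tau+\sqrt{T\Phi}$. If $d\ge T$, then*
$$\mathcal R_{\rm cvx}\asymp\tau+\sqrt{T\Phi}.$$

**Theorem 2.** *Let $\omega=\max\{\tau-2M,1\}$. Then $\mathcal R_{\rm exp}\lesssim\sqrt{\omega T\log K}+\tau\log K$. If $T\ge\tau^2\log K$, then*
$$\mathcal R_{\rm exp}\asymp\sqrt{\omega T\log K}.$$

**Theorem 3.** *We have $\mathcal R_{\rm ban}\lesssim\sqrt{KT}+\sqrt{\omega T\log K}+\tau^2K\log(KT)$. If $T\ge\tau^4K\log^2(KT)$, then*
$$\mathcal R_{\rm ban}\asymp\sqrt{KT}+\sqrt{\omega T\log K}.$$

The following table compares the orders of the coefficient of $\sqrt T$ in the convex setting.

| Window $M$ | $0.9\tau$ | $\tau$ | $2\tau$ | $3\tau$ | $\tau\log\log\tau$ |
|---|---|---|---|---|---|
| Previous upper bound | $\tau^{1/2}$ | $\tau^{1/2}$ | $\tau^{1/2}$ | $\tau^{1/2}$ | $(\tau/\log\log\tau)^{1/2}$ |
| Minimax (Theorem 1) | $\tau^{1/2}$ | $\tau^{1/6}$ | $\tau^{1/14}$ | $\tau^{1/30}$ | $1$ |

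For $M<\tau$ we have $\Phi=\max\{\tau^{1/3},(\tau-M)^2/\tau\}$. Hence the conjecture of [21] holds in high dimension for $M\le(1-\varepsilon)\tau$, and it fails at $M=\tau$. Moreover,
$$\tau^{1/(2^{B+1}-1)}\le\Phi\le\tau^{1/(2^B-1)},$$
so $\Phi$ stays bounded if and only if $M\ge\tau(\log\log\tau-O(1))$.

With finitely many actions, a window of $\tau/2$ already removes the delay from the leading term. In particular, the one-dimensional linear losses used for the lower bound of [21] stop being hard at that window.

*Remark.* The analysis of SCOUT does not use convexity. The upper bound of Theorem 1 holds for every full-information problem that allows the zero loss, has losses of range $O(1)$, and has a base learner with $\rho(n)=O(\sqrt n)$.

### 4.2. Analysis and sketch of proof

We outline the arguments here and give complete proofs in the appendices.

**Queue analysis.** Let $\sigma=\sum_{j=1}^{L-1}1/g_j$, and define
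$$\Lambda=\sigma\Delta+4L,\qquad\Lambda'=(L-1-\sigma)\Delta+4L.$$
These quantities bound how far the queue postpones and advances an item.

**Lemma 1.** *Suppose that $\max\{\Lambda,\Lambda'\}\le M\le T$. Then the order of §3.2 is well defined and moves each item by at most $M$. Step 3 of SCOUT is used in at most $2\Lambda+\tau$ rounds.*

**Regret analysis.** A representative is a uniform sample from its group. This gives the following bound.

**Proposition 1.** *Under the hypothesis of Lemma 1, if every loss has range at most $2$, then SCOUT satisfies*
$$\operatorname{Reg}\le2\sum_{j=1}^L\frac{g_{j-1}}{g_j}\,\rho\big(\lceil T/g_{j-1}\rceil\big)+4\Lambda+2\tau .$$

For $\rho(n)=2\sqrt n$, level $j$ costs about $\sqrt{Tg_{j-1}}/g_j$. Balancing these terms makes the group sizes doubly exponential.

**Lower bound.** The adversary introduces fresh coordinates at several scales in each block of $\tau$ items. Serving too many items of a block, relative to those already observed, is costly at one of the scales. The learner cannot be cautious everywhere, because it must serve one item in every round.

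**Proposition 2.** *Let $d\ge T$, and let $n\ge1$ be an integer such that $v=n\tau-M\in[1,2\tau]$. Then*
$$\mathcal R_{\rm cvx}\gtrsim\tau+\sqrt T+\sqrt{T\,v^{2^n/(2^n-1)}/\tau}.$$

**Finite action sets.** A late item $i$ sees the early items of index up to $i-\omega$. Rules (1) and (2) amplify this information so that $\mathbb Ep_i$ is within about $\eta\omega$ of $\mathbb Eq_i$. Since the losses are linear and fixed in advance, only these means matter.

## 5. Concluding remarks

We have identified the window at which a delay stops multiplying the regret. It is $\tau/2$ for finite action sets over long horizons, and of order $\tau\log\log\tau$ for convex losses in high dimension.

Two directions remain open. First, Theorems 2 and 3 are shown to be tight only beyond the stated horizons. Second, SCOUT evaluates a loss at points other than the one played, so Theorem 1 does not cover nonlinear losses when only the gradient at the played point is revealed.

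## Appendix A. Properties of the queue

*Proof of Lemma 1.* An interval of $p$ items of $I$ contains at least $p/g_j-2$ whole $j$-groups and meets at most $p/g_j+2$ of them. The items of level at most $j$ are exactly the representatives of the $j$-groups. Hence
$$\text{an interval of }p\text{ items contains between }p\delta_j-4\text{ and }p\delta_j+4\text{ items of level }j. \tag{A.1}$$
We also have $\sum_j\delta_j=1$, $\sum_j(L-j)\delta_j=\sigma$ and $\sum_j(j-1)\delta_j=L-1-\sigma$.

*Step 1: displacement.* The difference $\pi(i)-i$ is the number of items $i'>i$ that leave before $i$, minus the number of items $i'<i$ that leave after $i$. An item of level $j$ of the first kind lies in $(i,\,i+(L-j)\Delta]$. One of the second kind lies in $[i-(j-1)\Delta,\,i)$. Summing (A.1) over $j$ gives
$$-\Lambda'\le\pi(i)-i\le\Lambda\qquad(i\in I). \tag{A.2}$$

*Step 2: the two ends.* Define
$$E_-=\{i\ge1:\pi(i)\le0\},\qquad V_-=\{\pi(i): i\le0,\ \pi(i)\ge1\},$$
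$$E_+=\{i\le T:\pi(i)>T\},\qquad V_+=\{\pi(i): i>T,\ \pi(i)\le T\}.$$
Since $\pi$ permutes $I$, we have $|E_-|=|V_-|$ and $|E_+|=|V_+|$. By (A.2), the sets $E_-,V_-$ lie in $[1,M]$, and $E_+,V_+$ lie in $(T-M,T]$. Thus the reassignment of §3.2 is possible and moves no item by more than $M$. Moreover, $V_-\subseteq[1,\Lambda]$ and $|V_+|=|E_+|\le\Lambda$.

*Step 3: separation.* Let $i\in[T]$, and let $i'$ satisfy $\kappa(i')<\kappa(i)-\Delta$. Every item with key in $[\kappa(i)-\Delta,\,\kappa(i)-1]$ leaves between $i'$ and $i$. For each $j$, such items of level $j$ are exactly the level-$j$ items of an interval of $\Delta$ indices contained in $[i-L\Delta,\,i+L\Delta]\subseteq I$. By (A.1), there are at least $\Delta-4L=\tau$ of them in total. Hence $\pi(i')<\pi(i)-\tau$.

*Step 4: availability.* Consider a round $t>\Lambda+\tau$ with $t\notin V_+$. This excludes at most $2\Lambda+\tau$ rounds. The item $i$ served in round $t$ has $\pi(i)=t$. Let $j$ be its level.

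Every representative $i'$ needed for its action satisfies $1\le i'<i-g_{j-1}$. If $j\ge2$, then $\operatorname{lev}(i')\le j-1$. If $j=1$, then $\operatorname{lev}(i')=1$ and $g_0\ge\Delta$. In both cases $\kappa(i')<\kappa(i)-\Delta$.

By Step 3, item $i'$ is served either in round $\pi(i')<t-\tau$, or in a round of $V_-$, which is at most $\Lambda<t-\tau$. Its loss has therefore arrived. ∎

## Appendix B. Regret analysis of SCOUT

*Proof of Proposition 1.* By Lemma 1, we may assume that $y_{j,m}$ is always played, at a cost of at most $2(2\Lambda+\tau)$.

Fix $u\in\mathcal X$ and a level $j$. Let $G$ be the $m$-th $(j-1)$-group, and let $i^*_m$ be its representative. Both $i_m^*$ and the set of level-$j$ items of $G$ are determined by the draws of $G$ and its subgroups. They are therefore independent of $y_{j,m}$.

Each item of $G$ has level $j$ with probability $\delta_j$, and equals $i_m^*$ with probability $1/g_{j-1}$. Hence
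$$\mathbb E\sum_{i\in G:\ \operatorname{lev}(i)=j}\big[h_i(y_{j,m})-h_i(u)\big]=\delta_jg_{j-1}\,\mathbb E\big[h_{i_m^*}(y_{j,m})-h_{i_m^*}(u)\big].$$
Summed over $m$, the expectations on the right give the regret of two copies of the base learner, which is at most $2\rho(\lceil T/g_{j-1}\rceil)$. Use $\delta_j\le1/g_j$ and sum over $j$. ∎

We now tune the parameters. Let $\tau_0$ be a large universal constant. For $\tau\ge\tau_0$, let $B_0$ be the largest integer with $\tau^{1/(2^{B_0+1}-1)}\ge4$. Then $1\le B_0\le\log\log\tau$. We also use formula (3) for $r=0$.

**Lemma B.1.** *Let $\tau\ge\tau_0$, $1\le B\le B_0$ and $0\le r\le\tau/4$. If $B\tau-r\le M\le T$, then SCOUT can be tuned so that $\operatorname{Reg}\lesssim\tau+\sqrt{T\Phi(B,r)}$.*

*Proof.* Let $\bar r=\max\{r,\tau^{1-1/(2^{B+1}-1)}\}$. Then
$$\tau^{2/3}\le\bar r\le\tau/4,\qquad \Phi(B,r)=\tau^{-1}\bar r^{\,2^B/(2^B-1)}.$$

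*Parameters.* Take $L=B+1$, so that $\Delta\le2\tau$. Choose three powers of two:

- $Q$ is the least one with $Q\ge\Delta$, so $Q\le4\tau$.
- $a$ satisfies $\tau/(4\bar r)<a\le\tau/(2\bar r)$, so $2\le a\le\Phi(B,r)$.
- $y\ge1$ is the least one with $a^{2^B}y^{2^B-1}\ge Q$.

The last choice gives
$$y\le\max\Big\{1,\ 2\big(4\tau(4\bar r/\tau)^{2^B}\big)^{1/(2^B-1)}\Big\}\le128\,\Phi(B,r).$$
For $k=0,\dots,B$, set
$$G_k=4^ka^{2^k}y^{2^k-1},\qquad g_{B-k}=\min\{G_k,Q\}.$$
Together with $g_{B+1}=1$, these are admissible group sizes, with $g_0=Q$ and $g_B=a$.

*The window.* Since $G_k\ge4^ka$, we have
$$2\bar r/\tau\le1/a\le\sigma\le2/3+B/\tau.$$
Recall that $L\le1+\log\log\tau$. For $\tau_0$ large enough, it follows that $\Lambda\le3\tau/4\le M$ and $4L^2\le\tau^{2/3}$. Consequently,
$$\Lambda'\le B\tau+4L^2-2\bar r\le B\tau-r\le M.$$
Thus Proposition 1 applies.

*The regret.* We have $\lceil T/g_{j-1}\rceil\le5T/g_{j-1}$ because $g_{j-1}\le4T$. Hence
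$$\operatorname{Reg}\lesssim\tau+\sqrt T\sum_{j=1}^L\frac{\sqrt{g_{j-1}}}{g_j}.$$
The term $j=L$ equals $\sqrt a$. If $G_k\le Q$, the term $j=B-k$ is at most $\sqrt{G_{k+1}}/G_k=2^{1-k}\sqrt y$. Otherwise it equals $Q^{-1/2}$. The sum is therefore at most $\sqrt a+4\sqrt y+B/\sqrt Q\lesssim\sqrt{\Phi(B,r)}$. ∎

*Proof of the upper bound in Theorem 1.* Without reordering, $\tau$ interleaved copies of the base learner have regret $\lesssim\sqrt{\tau T}$. This suffices if $\tau<\tau_0$. It also suffices if $B=1$ and $r>\tau/4$, since then $\Phi\ge\tau/16$. Three cases remain.

1. If $B\le B_0$ and $r\le\tau/4$, apply Lemma B.1 to $(B,r)$.
2. If $2\le B\le B_0$ and $r>\tau/4$, apply it to $(B-1,0)$. Here $\Phi(B-1,0)=\tau^{1/(2^B-1)}\le16\,\Phi(B,r)$.
3. If $B>B_0$, apply it to $(B_0,0)$. The maximality of $B_0$ gives $\Phi(B_0,0)<4^{7/3}$. ∎

## Appendix C. Lower bounds

It suffices to bound the expected regret against a random loss sequence. We use Khintchine's inequality: a sum of $n$ independent fair signs has mean absolute value at least $\sqrt{n/2}$.

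### C.1. Convex losses

*Proof of Proposition 2.* First let every loss be $|x^{(1)}-\xi|$, where $x^{(1)}$ is the first coordinate of $x$ and $\xi$ is a single fair sign. The first $\tau$ rounds have no feedback, so the regret is at least $\tau$.

Next let $h_i(x)=\xi_ix^{(1)}$ with independent fair signs $\xi_i$. The learner's mean loss is zero, so the regret is at least $\sqrt{T/2}$.

Now put
$$W=v^{1/(2^n-1)},\qquad V=vW,\qquad N=\lfloor T/\tau\rfloor.$$
It remains to prove a lower bound of order $\sqrt{TV/\tau}$.

If $W<256$, then $V/\tau\le512$ and the second bound suffices. If $W\ge256$ and $N<2n$, then $nW\le W^n\le v$. In that case $TV/\tau\le2nvW\le8\tau^2$, and the first bound suffices. We may thus assume $W\ge256$ and $N\ge2n$.

*Step 1: thresholds.* For $k=0,\dots,n$, define
$$\theta_{n-k}=\tfrac v4\,64^k\,W^{1-2^k}.$$
Since $2^k-1\ge k$ and $W\ge256$, we have $\theta_{n-k}\le4^{-k}v/4$. Since $v=W^{2^n-1}$, we have $\theta_{n-k}\ge16$ for $k\ge1$. The first of these facts and a direct computation give
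$$\sum_{j=1}^n\theta_j<v,\qquad\sum_{j=0}^{n-1}\theta_j\le\frac v{12},\qquad\frac{\theta_j}{\sqrt{\theta_{j-1}}}=\frac{8^{n-j}\sqrt V}{16}\quad(j\in[n]). \tag{C.1}$$

*Step 2: the losses.* For $j\in[n]$, set
$$m_j=\lceil2\theta_{j-1}\rceil\le3\theta_{j-1},\qquad\mu_j=2^{-(n-j+1)},\qquad\gamma_j=\frac{\mu_j}{\sqrt{m_jN}}.$$
For $b\in[N]$, *block* $b$ consists of the items in $(a_b,\,a_b+\tau]$, where $a_b=(b-1)\tau$. Each block receives $m_j$ coordinates of its own at each *scale* $j$. By (C.1), this uses at most $Nv/4\le T$ coordinates. Each coordinate $c$ carries an independent fair sign $\xi_c$.

Each item of a block independently selects scale $j$ with probability $\mu_j$, and then a uniform coordinate $c$ of its block at that scale. Its loss is
$$|x^{(c)}-\gamma_j\xi_c|.$$
With the remaining probability its loss is zero. Items beyond $N\tau$ also have zero loss.

The point with coordinates $\gamma_j\xi_c$ has squared norm $\sum_j\mu_j^2<1$ and total loss zero. The regret is therefore the learner's expected total loss.

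*Step 3: the cost of one round.* Condition on the learner's random seed and on the feedback available in round $t$. These determine $i_t$ and $x_t$. The selection made by item $i_t$ and the signs not yet exposed by the feedback still have their independent prior laws.

Suppose that $i_t$ lies in a block, and let $\nu_t$ be the number of items of that block whose feedback has arrived. At most $\nu_t$ signs of the block are exposed. An unexposed coordinate of scale $j$ costs at least $\gamma_j$ in expectation. Hence the conditional expected loss is at least
$$c_t=\sum_{j=1}^n\mu_j\gamma_j\,(1-\nu_t/m_j)_+ .$$
Set $c_t=0$ if $i_t>N\tau$. We now bound $\sum_tc_t$ from below for every admissible service order.

*Step 4: the cost of one block.* Let $k_{b,j}$ be the number of items of block $b$ served by round $a_b-M+j\tau$. The window constraint gives $k_{b,0}=0$.

Call $b$ *rushed* if $k_{b,j}>\theta_j$ for some $j\in[n]$, and let $j(b)$ be the least such $j$. For $j=j(b)$, each of these $k_{b,j}$ items is served with $\nu_t\le k_{b,j-1}\le\theta_{j-1}\le m_j/2$. By (C.1), the block contributes to $\sum_tc_t$ at least
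$$\frac{\theta_j\mu_j^2}{2\sqrt{3\theta_{j-1}N}}=\frac{2^{n-j}}{128\sqrt3}\sqrt{\frac VN}\ \ge\ \frac{n-j+1}{222}\sqrt{\frac VN}. \tag{C.2}$$

*Step 5: many blocks are rushed.* Fix $b\le N-n$, so that $a_b+v\le T$. At least $v$ of the items served in the first $a_b+v$ rounds have index above $a_b$. None has index above $a_b+v+M=a_b+n\tau$. Since $a_{b+n-j}-M+j\tau=a_b+v$, we obtain
$$\sum_{j=1}^nk_{b+n-j,\,j}\ge v>\sum_{j=1}^n\theta_j.$$
Hence, for some $j$, the block $b'=b+n-j$ is rushed and $j(b')\le j$. Charge $b$ to $b'$.

A block $b'$ is charged at most $n-j(b')+1$ times. By (C.2),
$$\sum_tc_t\ge\frac{N-n}{222}\sqrt{\frac VN}\ge\frac{\sqrt{NV}}{444}.$$
The claim follows from $N\ge T/(2\tau)$. ∎

*Proof of the lower bound in Theorem 1.* Apply Proposition 2 with $(n,v)=(B,r)$ and with $(n,v)=(B+1,\,r+\tau)$. These give the second and first terms of (3), respectively. ∎

### C.2. Finite action sets

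*Proof of the lower bounds in Theorems 2 and 3.* Let $k=\lfloor\log K\rfloor$ and $n=\lfloor T/(k\omega)\rfloor$. Under either horizon condition, $n\ge1$. Label the actions by vectors $a\in\{\pm1\}^k$, using every vector at least once.

Divide the first $kn\omega$ items into $k$ phases, each made of $n$ blocks of $\omega$ consecutive items. Each block has an independent fair sign $\xi$. On a block of phase $e$, action $a$ loses $(1-a_e\xi)/2$ per item. The remaining items have zero loss.

When item $i$ is served, no item of its block has been observed. This is clear for $\omega=1$. For $\omega>1$, the available feedback comes from rounds up to $i+M-\tau$, and hence from items of index at most $i+2M-\tau=i-\omega$.

The learner thus loses $1/2$ per item of a block in expectation. By Khintchine's inequality, its regret is at least
$$\tfrac12k\omega\sqrt{n/2}\ge\tfrac14\sqrt{k\omega T}.$$
This bound applies to bandits as well.

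Finally, Auer et al. [2, Theorem 5.1] prove the lower bound $\frac1{20}\min\{\sqrt{KT},T\}$ for ordinary bandits, using losses that are i.i.d. given a hidden best action. On that instance, the served losses have the same law for every service order. A learner in our model is then an ordinary bandit learner, so the same bound holds. ∎

## Appendix D. Regret analysis for finite action sets

Replacing $M$ by $\min\{M,\lfloor(\tau-1)/2\rfloor\}$ at most doubles $\omega$.

If the resulting window is $0$, then $\omega=\tau$ and both upper bounds are known. For experts, use $\tau$ interleaved copies of exponential weights. For bandits, [23, Theorem 1] gives regret at most $4\sqrt{KT}+\sqrt{8D\ln K}$ for total delay $D\le\tau T$. We may therefore assume $M\ge1$ and $\omega=\tau-2M\ge1$.

We first check that the policies use only available feedback.

- Item $i$ is served no earlier than round $i-M$, and item $s$ no later than round $s+M$. So all items $s<i-H$ have been observed when $i$ is served.
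- A late item $i$ is served in round $i+M$. It then also sees all items $s\le i-\tau$, and all early items $s\le i-\omega$.

There are at most $5\tau$ non-interior items, and each has $\langle p_i-q_i,\ell_i\rangle\le1$.

### D.1. Experts

*Proof of the upper bound in Theorem 2.* Take $\eta=\min\{1/(20\tau),\sqrt{\ln K/(\omega T)}\}$, and let $i$ be interior.

The entries of $\hat Y_i-\sum_{s<i-H}\ell_s$ lie in $[0,5\tau]$. Hence $q(\hat Y_i)\ge e^{-1/4}q_{i-H}\ge\frac34q_{i-H}$, and (1) is a distribution.

The vector $q_{i-H}$ is deterministic. The vector $\hat Y_i$ involves only bits of index below $i$, so it is independent of $\alpha_i$. Therefore $\mathbb Ep_i=\mathbb E\,q(\hat Y_i)$.

Let $\varphi(Y)=\langle q(Y),\ell_i\rangle$. Its first and second derivatives in a direction $v$ are
$$-\eta\operatorname{Cov}_q(v,\ell_i)\qquad\text{and}\qquad\eta^2\,\mathbb E_q\big[(v-\mathbb E_qv)^2(\ell_i-\mathbb E_q\ell_i)\big].$$
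In absolute value, these are at most $\eta\|v\|_\infty/2$ and $\eta^2\|v\|_\infty^2$.

The sampling error is
$$\hat Y_i-\sum_{s\le i-\omega}\ell_s=\sum_{i-\tau<s\le i-\omega}(4\beta_s-1)\ell_s.$$
Group its $2M$ terms by residue modulo $M$. This writes it as a sum of $M$ independent centered vectors, each of sup-norm at most $6$. By Taylor's formula, removing them one at a time changes $\mathbb E\varphi$ by at most $18M\eta^2\le\eta/2$ in total.

Adding the $\omega-1$ losses with $i-\omega<s<i$ changes $\varphi$ by at most $(\omega-1)\eta/2$. Thus
$$\mathbb E\langle p_i-q_i,\ell_i\rangle\le\eta\omega/2.$$
The sequence $(q_i)$ has regret at most $\ln K/\eta+\eta T/8$ [7, Theorem 2.2]. We conclude that
$$\operatorname{Reg}\le\frac{\ln K}\eta+\eta\omega T+5\tau\le2\sqrt{\omega T\ln K}+20\tau\ln K+5\tau.\qquad∎$$

### D.2. Bandits

Take $\eta=\sqrt{\ln K/(\omega T)}$. The function
$$w(x)=\frac1{f''(x)}=\Big(\frac1{\eta x}+\frac{\sqrt T}{x^{3/2}}+\frac\lambda{x^2}\Big)^{-1}$$
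satisfies $w(x)\le\min\{\eta x,\ x^{3/2}/\sqrt T,\ x^2/\lambda\}$. Both $w(x)$ and $w(x)/x$ are increasing.

The minimizer $q(Y)$ lies in the interior of the simplex, and $f'(q_a)+Y_a$ does not depend on $a$. Differentiating this condition shows that the Jacobian of $Y\mapsto q(Y)$ is $-J(q(Y))$.

Let $S=\sum_aw_a$. For a vector $v=ce_A$ with $c\ge0$, we have
$$(J(q)v)_a=cw_A\big(\mathbf 1\{a=A\}-w_a/S\big). \tag{D.1}$$
Moreover, $w_a/S\le q_a/q_A$. This is trivial if $q_a\ge q_A$, and otherwise it follows from $w_a/q_a\le w_A/q_A$. Therefore
$$|(J(q)v)_a|\le q_a\,\frac{cw_A}{q_A}\le q_a\,c\min\{\eta,\ q_A/\lambda\}. \tag{D.2}$$

**Lemma D.1.** *For every $i$, $p_i$ is a distribution with $p_i\ge q_i/4$. Let $d_i=\min\{\eta/p_i(A_i),\,4/\lambda\}$. Then the path*
$$q_i^u=q\Big(\sum_{s<i}\hat\ell_s+u\hat\ell_i\Big),\qquad u\in[0,1],$$
*stays within a factor $e^{\pm d_i}$ of $q_i$ in every coordinate.*

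*Proof.* Suppose that both claims hold before $i$. Then $q_{i-2H},\dots,q_i$ are within a factor $e^{8H/\lambda}=e^{1/128}<2$ of one another. In particular $q_{i-H}\ge q_i/2$, which proves the first claim for non-interior items.

Now let $i$ be interior. For $i-H\le s<i$, we have
$$\hat\ell_s(A_s)\le4/q_s(A_s)\le8/q_{i-2H}(A_s). \tag{D.3}$$
By (D.2), coordinate $a$ of the correction in (2) has absolute value at most
$$16H\cdot\frac8\lambda\,q_{i-2H}(a)\le\frac{q_i(a)}4.$$
The columns of $J$ sum to zero, so the first claim follows.

By (D.1), the coordinate $q_i^u(A_i)$ is nonincreasing in $u$. Hence (D.2) gives $|\partial_u\ln q_i^u(a)|\le d_i$ for all $a$, which proves the second claim. ∎

The actions can be generated in item order, because $p_i$ depends only on the bits and on $A_1,\dots,A_{i-1}$. Conditionally on all the bits and on $A_1,\dots,A_{s-1}$, the estimate $\hat\ell_s$ has mean $\ell_s$. In addition, $\mathbb E\,d_s\le\eta K$.

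**Lemma D.2.** *For every interior item $i$,*
$$\mathbb E\langle p_i-q_i,\ell_i\rangle\le\eta\omega+144\eta^2H^2K.$$

*Proof.* Write $J_i=J(q_{i-2H})$. The only bits on which $J_i$ depends have index below $i-2H+M\le i-H-M$. For $i-H\le s\le i-\omega$, the product $\alpha_i\beta_s$ involves four distinct bits of index at least $i-H-M$. Hence
$$\mathbb E[16\alpha_i\beta_sJ_i\hat\ell_s]=\mathbb E[16\alpha_i\beta_sJ_i]\,\ell_s=\mathbb E[J_i]\,\ell_s.$$
Also, $\mathbb E[J_i\hat\ell_s]=\mathbb E[J_i]\,\ell_s$ for all $s\ge i-H$. Telescoping $q_i-q_{i-H}$ then gives
$$\mathbb E[p_i-q_i]=\sum_{i-\omega<s<i}\mathbb E[J_i]\,\ell_s-\sum_{s=i-H}^{i-1}\mathbb E\big[q_{s+1}-q_s+J_i\hat\ell_s\big]. \tag{D.4}$$
Since $\ell_i^\top J_i\ell_s\le\sum_aw_a\le\eta$, the first sum contributes at most $\eta\omega$.

For the second sum, we use
$$q_{s+1}-q_s+J_i\hat\ell_s=\int_0^1\big(J_i-J(q_s^u)\big)\hat\ell_s\,du.$$
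By Lemma D.1, $q_s^u$ is within a factor $e^{\pm D}$ of $q_{i-2H}$, where
$$D=\sum_{k=i-2H}^{i-1}d_k\le\frac1{128}.$$
Between these two points, each $w_a$ changes by a factor within $e^{\pm2D}$, and each $w_Aw_a/S$ by a factor within $e^{\pm6D}$.

At $q_{i-2H}$, inequality (D.3) gives $\hat\ell_s(A_s)\,w_{A_s}\le8\eta$. By (D.1), the integrand therefore has $\ell^1$-norm at most
$$8\eta\,(e^{2D}+e^{6D}-2)\le72\eta D.$$
Finally, $\mathbb ED\le2H\eta K$, and the second sum in (D.4) has $H$ terms. ∎

*Proof of the upper bound in Theorem 3.* Let $\psi(q)=\sum_af(q_a)$. For every distribution $u$, the follow-the-regularized-leader inequality [20, Lemma 2.3] states that
$$\sum_i\langle q_i-u,\hat\ell_i\rangle\le\psi(u)-\psi(q_1)+\sum_i\langle q_i-q_{i+1},\hat\ell_i\rangle.$$
Let $u$ mix the best action with the uniform distribution, giving the latter weight $1/T$. This changes the comparator's loss by at most $1$, and
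$$\psi(u)-\psi(q_1)\le\frac{\ln K}{\eta}+4\sqrt{KT}+\lambda K\ln(KT).$$

By (D.1) and the monotonicity of $q_i^u(A_i)$,
$$\langle q_i-q_{i+1},\hat\ell_i\rangle\le\frac{w(q_i(A_i))}{p_i(A_i)^2}.$$
Since $p_i\ge q_i/4$, this has mean at most $4\sum_a\sqrt{q_i(a)/T}\le4\sqrt{K/T}$.

Taking expectations and adding Lemma D.2 and the non-interior items, we obtain
$$\operatorname{Reg}\le8\sqrt{KT}+2\sqrt{\omega T\ln K}+\lambda K\ln(KT)+144H^2K\ln K+5\tau+1.$$
As $H=2\tau$ and $\lambda=2048\tau$, this is the claimed bound. ∎

## References

[1] A. Agarwal and J. Duchi. Distributed delayed stochastic optimization. *NeurIPS*, 2011.

[2] P. Auer, N. Cesa-Bianchi, Y. Freund, and R. Schapire. The nonstochastic multiarmed bandit problem. *SIAM Journal on Computing*, 2002.

[3] M. Bernasconi, A. Celli, R. Colini-Baldeschi, F. Fusco, S. Leonardi, and M. Russo. Online learning in the random order model. arXiv:2510.02820, 2025.

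[4] S. Bubeck, M. Cohen, and Y. Li. Sparsity, variance and curvature in multi-armed bandits. *ALT*, 2018.

[5] N. Cesa-Bianchi, O. Dekel, and O. Shamir. Online learning with switching costs and other adaptive adversaries. *NeurIPS*, 2013.

[6] N. Cesa-Bianchi, C. Gentile, Y. Mansour, and A. Minora. Delay and cooperation in nonstochastic bandits. *COLT*, 2016.

[7] N. Cesa-Bianchi and G. Lugosi. *Prediction, Learning, and Games*. Cambridge University Press, 2006.

[8] N. Cesa-Bianchi, G. Lugosi, and G. Stoltz. Minimizing regret with label efficient prediction. *IEEE Transactions on Information Theory*, 2005.

[9] G. Flaspohler, F. Orabona, J. Cohen, S. Mouatadid, M. Oprescu, P. Orenstein, and L. Mackey. Online learning with optimism and delay. *ICML*, 2021.

[10] Z. Gao, Y. Han, Z. Ren, and Z. Zhou. Batched multi-armed bandits problem. *NeurIPS*, 2019.

[11] K. Gatmiry and J. Schneider. Adversarial online learning with temporal feedback graphs. *COLT*, 2024.

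[12] A. Héliou, P. Mertikopoulos, and Z. Zhou. Gradient-free online learning in games with delayed rewards. arXiv preprint, 2020.

[13] D. van der Hoeven and N. Cesa-Bianchi. Nonstochastic bandits and experts with arm-dependent delays. *AISTATS*, 2022.

[14] P. Joulani, A. György, and C. Szepesvári. Online learning under delayed feedback. *ICML*, 2013.

[15] V. Kanade, Z. Liu, and B. Radunović. Distributed non-stochastic experts. *NeurIPS*, 2012.

[16] S. Li and J. Li. The direction of feedback can determine online learnability. arXiv:2612.33697, 2026.

[17] V. Perchet, P. Rigollet, S. Chassang, and E. Snowberg. Batched bandit problems. *Annals of Statistics*, 2016.

[18] K. Quanrud and D. Khashabi. Online learning with adversarial delays. *NeurIPS*, 2015.

[19] A. Ryabchenko, I. Attias, and D. M. Roy. A reduction from delayed to immediate feedback for online convex optimization with improved guarantees. arXiv:2602.02634, 2026.

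[20] S. Shalev-Shwartz. Online learning and online convex optimization. *Foundations and Trends in Machine Learning*, 2012.

[21] O. Shamir and L. Szlak. Online learning with local permutations and delayed feedback. *ICML*, 2017. arXiv:1703.04274.

[22] M. Weinberger and E. Ordentlich. On delayed prediction of individual sequences. *IEEE Transactions on Information Theory*, 2002.

[23] J. Zimmert and Y. Seldin. An optimal algorithm for adversarial bandits with arbitrary delays. *AISTATS*, 2020.

[24] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. *ICML*, 2003.
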